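\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\newcommand{\bp}{\mathbin{\square}}
\newcommand{\ltp}{\boxtimes}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\es}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\ci}{\subseteq}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{\,#1\mid#2\,\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\jz}{$\set{\vee,0}$}

\begin{document}

\title{Box products and the limits of Schmidt's Lemma}
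\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Schmidt's Lemma, the image of a generalized Boolean lattice under a
distributive homomorphism is \emph{representable}: it is isomorphic to
$\Conc L$, for some lattice $L$. J.~T\r{u}ma and F.~Wehrung asked whether
every distributive homomorphism
\[
  \varphi\colon\Conc K\to S,
\]
with $K$ an arbitrary lattice, can be lifted to a lattice homomorphism.
We show that the answer is negative, and that $S$ need not even be
representable. Our $S$ has $\aleph_2$ elements, the least possible size of a
nonrepresentable distributive semilattice.

The lattice $K$ comes from a representation theorem that we prove with the
box product of G.~Gr\"atzer and F.~Wehrung: \emph{the congruence lattice of a
lattice with additional isotone operations is isomorphic to the congruence
lattice of a lattice}.

The same example shows that the word ``isotone'' cannot be omitted, that
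Schmidt's Lemma fails for weakly distributive homomorphisms, and that a
distributive submodule lattice need not be the congruence lattice of a
lattice.
\end{abstract}

\maketitle

\section{Introduction}

A \jz-semilattice is \emph{representable}, if it is isomorphic to the
semilattice $\Conc L$ of compact congruences of a lattice $L$. The classical
source of representable semilattices is a result of E.~T. Schmidt
\cite{Schm68} from 1968, known as Schmidt's Lemma: \emph{the image of a
generalized Boolean lattice under a distributive homomorphism is
representable}.

Let us recall the terms. Let $\varphi\colon R\to S$ be a surjective
homomorphism of distributive \jz-semilattices. By a \emph{closure operator} on
$R$ we mean a join-preserving map $c\colon R\to R$ with
$x\leq c(x)=c(c(x))$. The map $\varphi$ is \emph{distributive}, if its kernel
is a directed union of kernels of closure operators. It is \emph{weakly
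distributive}, if $\varphi(x)\leq a\vee b$ implies that $x\leq y\vee z$, for
some $y$, $z\in R$ with $\varphi(y)\leq a$ and $\varphi(z)\leq b$.
Distributive homomorphisms are weakly distributive.

A generalized Boolean lattice is isomorphic to its own semilattice of compact
congruences. So one may hope that Schmidt's Lemma is a special case of a
theorem about all lattices. Say that $\varphi\colon\Conc K\to S$ can be
\emph{lifted}, if there are a lattice homomorphism $f\colon K\to L$ and an
isomorphism $\psi\colon\Conc L\to S$ with $\varphi=\psi\circ\Conc f$. In 2002,
J.~T\r{u}ma and F.~Wehrung \cite[Problem~2]{TuWe} asked whether every
distributive homomorphism $\varphi\colon\Conc K\to S$ can be lifted, for any
lattice $K$.

The answer is positive if $S$ is a lattice, by F.~Wehrung
\cite[Theorem~C]{Forcing}. The negative solution of the Congruence Lattice
Problem, due to F.~Wehrung \cite{CLP} and brought down to the cardinality
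$\aleph_2$ by P.~R\r{u}\v{z}i\v{c}ka \cite{Ruzi}, does not decide the
question. Indeed, those papers show that their semilattices are not even
weakly distributive images of any $\Conc K$.

In this paper, we answer the question in the negative. We need a new
obstruction to representability, and also a new way to construct lattices. The
second is supplied by the box product of G.~Gr\"atzer and F.~Wehrung
\cite{Box}.

\begin{TA}
Let $K$ be a lattice and let $F$ be a set of isotone finitary operations on
$K$. Then there is a lattice $L$, containing $K$ as an ideal, such that
restriction to $K$ is an isomorphism from $\Con L$ onto the congruence lattice
of the algebra $\seq{K;\vee,\wedge,F}$. Moreover,
$|L|\leq|K|+|F|+\aleph_0$.
\end{TA}

The closest earlier results are the ``magic wand'' theorems. They treat a
bounded lattice with isomorphisms between intervals (G.~Gr\"atzer and
E.~T. Schmidt \cite{Wand1}), or with a homomorphism of one interval onto
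another (G.~Gr\"atzer, M.~Greenberg, and E.~T. Schmidt \cite{Wand2}). The
operations to which we apply Theorem~A include some that do not preserve
meets.

\begin{TB}
There are a lattice $K$ and a distributive \jz-semilattice $S$, both of
cardinality $\aleph_2$, and a distributive homomorphism
$\varphi\colon\Conc K\to S$ such that $S$ is not representable. In
particular, $\varphi$ cannot be lifted.
\end{TB}

By A.~P. Huhn \cite{Huhn}, distributive \jz-semilattices with at most
$\aleph_1$ elements are representable, so $S$ is as small as it can be. The
same semilattice marks the limits of several other positive results.

\begin{TC}
The semilattice $S$ of Theorem~\textup{B} can be chosen so that
\begin{enumerate}
\item[(i)] $S$ is the union of an increasing sequence of representable
\jz-subsemilattices;
\item[(ii)] $S$ is a weakly distributive image of a generalized Boolean
lattice;
\item[(iii)] $S$ is isomorphic to the semilattice of compact congruences of a
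generalized Boolean lattice with additional unary operations;
\item[(iv)] $S$ is isomorphic to the semilattice of finitely generated
submodules of a module.
\end{enumerate}
\end{TC}

Theorem~A is proved in Sections \ref{S:box} and \ref{S:elim}. In
Section~\ref{S:S}, we define $S$ as the union of subsemilattices $S_n$.
Theorem~A shows that each $S_n$ is representable (Theorem~\ref{T:Sn}), while
$S$ is not (Theorem~\ref{T:nonrep}). Theorems B and C are derived in
Section~\ref{S:BC}.

We refer to \cite{LTF} for lattice theory. The principal ideal and the
principal filter generated by $a$ are $(a]$ and $[a)$, and $\Theta(a,b)$ is the
congruence generated by $\seq{a,b}$. The symmetric difference of sets is
denoted by $\sd$, and ``almost all'' means all but finitely many.

For lattices or join-semilattices $K_s$ with zero, $\bigoplus_sK_s$ consists of
the elements of the direct product with almost all components zero. For
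lattices, the congruences of $\bigoplus_sK_s$ are exactly the componentwise
ones, because every element is the join of finitely many of its components.
Hence
\begin{equation}\label{E:sum}
  \Con\bigoplus_sK_s\cong\prod_s\Con K_s,\qquad
  \Conc\bigoplus_sK_s\cong\bigoplus_s\Conc K_s.
\end{equation}

\section{Box products with a finite simple factor}\label{S:box}

\begin{definition}
Let $K$ be a sublattice of $L$ and let $\Gamma\ci\Con K$. We say that $L$
\emph{realizes} $\Gamma$, if restriction to $K$ is a bijection from $\Con L$
onto $\Gamma$.
\end{definition}

Such a bijection preserves intersections, so it is an order isomorphism. The
case $\Gamma=\Con K$ is that of a \emph{congruence-preserving extension}.

In this section and the next, $M$ is the dual of the partition lattice of
$\set{1,2,3,4}$. It is a finite simple lattice. Let $p$ be the partition
$12|34$ and let $p'$ be $13|24$. Then $p$ is an atom of $M$, the element $p'$
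is a complement of $p$, and
\[
  [p)=\set{p,q_1,q_2,1}
\]
is a four-element Boolean lattice. Put $M^-=M-\set{0}$.

Let $J$ be a lattice with zero. For $a\in M$ and $b\in J$, let
\[
  a\bp b=\setm{\seq{m,y}\in M\times J}{m\leq a\text{ or }y\leq b}.
\]
By \cite[Proposition~3.4 and Lemma~3.9]{Box}, the finite intersections
$\bigcap_l(a_l\bp b_l)$ with $\bigwedge_la_l=0$ form a lattice under
inclusion. It is the ideal $M\ltp J$ of the box product of $M$ and~$J$. Such
an intersection consists of the pairs $\seq{m,y}$ with $m=0$ or $y\leq h(m)$,
where
\begin{equation}\label{E:h}
  h(m)=\bigwedge(\,b_l\mid m\nleq a_l\,),\qquad\text{for }m\in M^-.
\end{equation}
We identify it with the map $h\colon M^-\to J$. The order and the meet of
$M\ltp J$ are then pointwise, and \eqref{E:h} gives
\begin{equation}\label{E:anti}
  h(m\vee n)=h(m)\wedge h(n).
\end{equation}
For $a\in M$ and $y\in J$, the element $a\ltp y=(a\bp0)\cap(0\bp y)$ takes the
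value $y$ at all $m\leq a$, and the value $0$ elsewhere. Thus
$y\mapsto p\ltp y$ identifies $J$ with an ideal of $M\ltp J$.

Let $g\colon M^-\to J$ be any map. For $a\neq1$, the box $a\bp b$ contains the
graph of $g$ exactly when $b\geq\bigvee_{n\nleq a}g(n)$. So there is a least
element $\ol{g}$ of $M\ltp J$ above $g$, namely,
\begin{equation}\label{E:closure}
  \ol{g}(m)=\bigwedge_{a\ngeq m}\ \bigvee_{n\nleq a}g(n).
\end{equation}
This is the box closure of \cite{Box}. The join of two elements of $M\ltp J$
is the box closure of their pointwise join. What matters for us is that
\eqref{E:closure} is a lattice polynomial in the values of $g$.

For $\theta\in\Con J$, let $\widehat\theta$ be the relation of pointwise
congruence modulo $\theta$ on $M\ltp J$.

\begin{lemma}\label{L:con}
Every congruence $\theta$ of $J$ has exactly one extension to $M\ltp J$,
namely,~$\widehat\theta$.
\end{lemma}

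\begin{proof}
By \eqref{E:closure}, $\widehat\theta$ is a congruence, and it extends
$\theta$. By \cite[Theorem~7.3]{Box}, there is an isomorphism from
$\Conc M\otimes\Conc J$ onto $\Conc(M\ltp J)$ that sends
$\Theta(0,p)\otimes\Theta(x,y)$ to $\Theta(p\ltp x,p\ltp y)$, for all
$x\leq y$ in $J$. Since $M$ is simple, $\Theta(0,p)$ is the only nonzero
element of $\Conc M$. Therefore, the embedding of $J$ into $M\ltp J$ induces
an isomorphism of the semilattices of compact congruences, that is, it is
congruence-preserving.
\end{proof}

Next, we move two independent copies of an interval of $J$ into a filter.

\begin{lemma}\label{L:W}
Let $J$ be a lattice with zero, let $e\in J$, and put $I=(e]$. Then $J$ is an
ideal of a congruence-preserving extension $W$ that has a filter isomorphic to
$[e)\times I\times I$. On this filter, the extension of any $\theta\in\Con J$
is componentwise congruence modulo $\theta$.
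\end{lemma}

\begin{proof}
Define
\[
  W=\setm{h\in M\ltp J}{h(m)\leq e,\text{ for all }m\neq p}.
\]
Taking $a=p$ in \eqref{E:closure}, we see that $W$ is closed under joins. So
$W$ is an ideal of $M\ltp J$. It contains the ideals $J$ and
$(1\ltp e]=M\ltp I$.

Let $h$, $h'\in W$ and put $y=h(p)\vee h'(p)$. Then
\[
  h=(h\wedge(p\ltp y))\vee(h\wedge(1\ltp e)),
\]
and the same holds for $h'$. Hence a congruence of $W$ is determined by its
restrictions to $J$ and to $M\ltp I$. By Lemma~\ref{L:con}, applied to $I$,
the first restriction determines the second. So the restriction of
$\widehat\theta$ is the only extension of $\theta$ to $W$.

Consider the filter of all $h\in W$ with $h(p)\geq e$. For such an $h$ and for
$m\neq p$, we get from \eqref{E:anti} that $h(m)=h(m\vee p)$. This value is
$h(q_1)$, $h(q_2)$, or $h(q_1)\wedge h(q_2)$, according as $m\vee p$ is $q_1$,
$q_2$, or $1$. Thus
\[
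  h\mapsto\seq{h(p),h(q_1),h(q_2)}
\]
is an order embedding of the filter into $[e)\times I\times I$, and it carries
$\widehat\theta$ to componentwise congruence. It is onto, since
$\seq{x,y_1,y_2}$ is the image of
\[
  (0\bp x)\cap(p\bp e)\cap(q_1\bp y_2)\cap(q_2\bp y_1).\qedhere
\]
\end{proof}

\section{Eliminating isotone operations}\label{S:elim}

The following lemma builds an isotone map into the join of a lattice.

\begin{lemma}\label{L:G}
Let $A$ and $C$ be bounded lattices and let $f\colon A\to C$ be an isotone map
with $f(0)=0$. Then $A\times C$ is an ideal of a lattice $G$ that realizes the
set of all congruences $\alpha\times\gamma$ such that
\begin{equation}\label{E:compat}
  x\equiv y\pmod\alpha\quad\text{implies that}\quad
  f(x)\equiv f(y)\pmod\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
  G=\setm{\seq{h,z}\in(M\ltp A)\times C}{f(h(1))\leq z},
\]
ordered componentwise. Since $f$ is isotone, $G$ is closed under componentwise
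meets, and it is a lattice with the join
\begin{equation}\label{E:join}
  \seq{h,z}\vee\seq{h',z'}=
  \seq{h\vee h',\ z\vee z'\vee f((h\vee h')(1))}.
\end{equation}
Since $f(0)=0$, all pairs $\seq{p\ltp x,z}$ belong to $G$. They form an ideal,
which we identify with $A\times C$.

If \eqref{E:compat} holds, then, by \eqref{E:join}, the restriction of
$\widehat\alpha\times\gamma$ to $G$ is a congruence. It extends
$\alpha\times\gamma$.

Conversely, let $\Psi\in\Con G$ restrict to $\alpha\times\gamma$. The pairs
$\seq{h,1}$ form a sublattice isomorphic to $M\ltp A$, on which $\Psi$ is
$\widehat\alpha$, by Lemma~\ref{L:con}. Joining and meeting with $\seq{0,1}$
send $\seq{h,z}$ to $\seq{h,1}$ and $\seq{0,z}$, respectively. Hence
$\Psi\ci\widehat\alpha\times\gamma$.

For the reverse containment on $G$, it suffices to consider comparable pairs,
because meets are componentwise. So let $\seq{h,z}\leq\seq{h',z'}$ be elements
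of $G$ related by $\widehat\alpha\times\gamma$. Modulo $\Psi$,
\begin{align*}
  \seq{h,z}=\seq{h,z}\vee\seq{0,z}&\equiv\seq{h,z}\vee\seq{0,z'}=\seq{h,z'},\\
  \seq{h,z'}=\seq{h,1}\wedge\seq{h',z'}&\equiv
  \seq{h',1}\wedge\seq{h',z'}=\seq{h',z'}.
\end{align*}
So $\Psi$ is the restriction of $\widehat\alpha\times\gamma$ to $G$.

It remains to derive \eqref{E:compat}. For $x\in A$, put
$h_x=(p\ltp x)\vee(p'\ltp1)$. By \eqref{E:anti}, $h_x(1)\geq x$. Since
$h_x\leq(p'\bp x)\cap(0\bp1)$, we also have $h_x(1)\leq x$. Therefore, in $G$,
\[
  \bigl(\seq{p\ltp x,0}\vee\seq{p'\ltp1,0}\bigr)\wedge\seq{0,1}=\seq{0,f(x)},
\]
and \eqref{E:compat} follows.
\end{proof}

We recall the standard facts on gluing, see \cite{LTF}. Let $A$ and $B$ be
lattices whose intersection $D$ is a filter of $A$ and an ideal of $B$. Then
$A\cup B$ is, in a natural way, a lattice with $A$ as an ideal and $B$ as a
filter. Its congruences correspond bijectively, by restriction, to the pairs in
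$\Con A\times\Con B$ that agree on $D$.

\begin{proposition}\label{P:step}
Let $K$ be a lattice, let $a\leq b$ in $K$, and let $f\colon[a,b]\to K$ be
isotone. Then $K$ is an ideal of a lattice $K'$, of cardinality at most
$|K|+\aleph_0$, that realizes the set of all congruences of $K$ compatible
with $f$.
\end{proposition}

\begin{proof}
Put $o=a\wedge f(a)$ and $e=b\vee f(b)$, and let
\[
  J=[o),\qquad I=[o,e],\qquad C=[f(a),e].
\]
Extend $f$ to an isotone map $f'\colon I\to C$ by
$f'(x)=f((x\vee a)\wedge b)$. Then $f'$ preserves the zero, and a congruence
of $K$ is compatible with $f'$ if and only if it is compatible with $f$.

Let $W$ be given by Lemma~\ref{L:W}, and glue $K$ and $W$ over $J$. The result
$K_1$ is a congruence-preserving extension of $K$. Since $C$ is a filter of
$I$, the lattice $K_1$ has a filter
\[
  D=[e)\times I\times C,
\]
where $[e)$ is formed in $K$. On $D$, the extension of $\theta\in\Con K$ is
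componentwise congruence modulo $\theta$.

Let $G$ be given by Lemma~\ref{L:G} for the map $f'$. Then $D$ is an ideal of
$[e)\times G$. Glue $K_1$ and $[e)\times G$ over $D$ to obtain $K'$. Every
congruence of $[e)\times G$ is a product congruence. So $\theta$ extends to
$K'$ if and only if it is compatible with $f'$, and the extension is unique.
The remaining assertions are clear from the construction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{A}]
Consider the maps obtained from an operation in $F$ by fixing all arguments but
one and restricting the remaining one to an interval of $K$. Enumerate them as
$f_\mu$, for $\mu<\kappa$, where $\kappa\leq|K|+|F|+\aleph_0$. Let
$\Gamma_\nu$ be the set of congruences of $K$ compatible with all $f_\mu$,
$\mu<\nu$. Then $\Gamma_\kappa$ is the congruence lattice of
$\seq{K;\vee,\wedge,F}$.

We construct an increasing chain of lattices $K_\nu$, for $\nu\leq\kappa$,
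such that $K$ is an ideal of $K_\nu$ and $K_\nu$ realizes $\Gamma_\nu$. Let
$K_0=K$. Since $K$ is an ideal of $K_\nu$, the domain of $f_\nu$ is an
interval of $K_\nu$, so Proposition~\ref{P:step} yields $K_{\nu+1}$.

At a limit ordinal $\nu$, take the union. A congruence of $K_\nu$ is determined
by its restrictions to the $K_\mu$, $\mu<\nu$, hence by its restriction to
$K$, which lies in $\Gamma_\nu$. Conversely, every $\theta\in\Gamma_\nu$
extends to each $K_\mu$. By uniqueness, these extensions agree with each other,
and their union extends $\theta$ to $K_\nu$.

The lattice $L=K_\kappa$ is as required.
\end{proof}

\section{The semilattice $S$}\label{S:S}

Let $Q=\set{0,1}^{\omega_2}$, with the product topology. For $\xi<\omega_2$
and $\eps\in\set{0,1}$, put
\[
  Q(\xi,\eps)=\setm{\chi\in Q}{\chi(\xi)=\eps}.
\]
For each $\xi<\omega_2$, fix a one-to-one map $\nu_\xi\colon\xi\to\omega_1$.
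Define
\[
  \Lambda=\omega_2\times\omega_1\times\set{0,1}\times\set{0,1}.
\]
For $i=\seq{\eta,\alpha,\eps,\eps'}\in\Lambda$, we write $\eta_i=\eta$ and
\[
  X_i=\setm{\xi}{\eta<\xi<\omega_2\text{ and }\nu_\xi(\eta)=\alpha}.
\]
The ordinal $\eta_i$ and any one element of $X_i$ determine $\alpha$.
Consequently, for every finite $E\ci\omega_2$,
\begin{equation}\label{E:finite}
  \eta_i\notin E\quad\text{or}\quad X_i\cap E=\es,
  \qquad\text{for almost all }i\in\Lambda.
\end{equation}

Let $\Lambda^+=\Lambda\cup\set{\infty}$ be the one-point compactification of
the discrete space $\Lambda$, and let $Z=Q\times\Lambda^+$. For $V\ci Z$ and
$i\in\Lambda^+$, the \emph{section} of $V$ at $i$ is
\[
  V[i]=\setm{\chi}{\seq{\chi,i}\in V}.
\]
The set $V$ is clopen if and only if all its sections are clopen and
$V[i]=V[\infty]$, for almost all $i$. We shall use the same notation and the
same criterion with other compact zero-dimensional spaces in place of $Q$.

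For $i=\seq{\eta,\alpha,\eps,\eps'}\in\Lambda$, we define three continuous
maps from $Q$ to $Q$:
\begin{itemize}
\item $r_{i,1}$ sets all coordinates in $X_i$ to $1-\eps$;
\item $r_{i,2}$ sets the coordinate $\eta$ to $1-\eps'$;
\item $r_{i,3}$ does both.
\end{itemize}
The other coordinates are left unchanged. Let $r_{\infty,j}$ be the identity
map, for $j=1$, $2$,~$3$. For $U\ci Q$, put
\[
  U^*=\setm{\seq{\chi,i}\in Z}{r_{i,j}(\chi)\in U,\text{ for some }j}.
\]

\begin{lemma}\label{L:star}
The map $U\mapsto U^*$ preserves unions and has the following properties:
\begin{enumerate}
\item[(i)] $U^*[\infty]=U$.
\item[(ii)] If $U$ is open, then so is $U^*$.
\item[(iii)] Let $i=\seq{\eta,\alpha,\eps,\eps'}$ and $\xi\in X_i$. If
$U\ci Q(\xi,\eps)\cap Q(\eta,\eps')$, then $U^*[i]=\es$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (ii) is not immediate from the definitions. We may assume that $U$ is
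clopen, so that it depends on a finite set $E$ of coordinates. Every section of
$U^*$ is open. By \eqref{E:finite}, for almost all $i$, one of $r_{i,1}$,
$r_{i,2}$ changes no coordinate in $E$, and then
$U^*[i]\supseteq U=U^*[\infty]$. Hence $U^*$ is open.
\end{proof}

Let $T$ be the set of all finite sequences of elements of
$\Lambda^+\times\omega$. The length of $s\in T$ is $|s|$, the empty sequence is
$\seq{\,}$, and $s\cat\seq{i,m}$ is $s$ with the term $\seq{i,m}$ appended.
Put $T_n=\setm{s\in T}{|s|\leq n}$.

\begin{definition}\label{D:system}
A \emph{system} is a family $U=\seq{U_s\mid s\in T}$ of open subsets of $Z$
such that
\begin{equation}\label{E:system}
  (U_s[i])^*\ci U_t,\qquad\text{whenever }t=s\cat\seq{i,m}.
\end{equation}
Let $\mathcal D$ be the set of all systems, ordered by componentwise inclusion.
Define $\mathcal D_n$ in the same way, with $T_n$ in place of $T$.
\end{definition}

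Systems are closed under arbitrary unions and finite intersections, so
$\mathcal D$ is a complete distributive lattice.

Let $B$ be the generalized Boolean lattice of all families
$x=\seq{x_s\mid s\in T}$ of clopen subsets of $Z$, almost all of them empty.
By Lemma~\ref{L:star}, there is a least system $\tilde x$ containing $x$. It is
given by the recursion
\begin{equation}\label{E:rec}
  \tilde x_{\seq{\,}}=x_{\seq{\,}},\qquad
  \tilde x_t=x_t\cup(\tilde x_s[i])^*,\quad\text{for }t=s\cat\seq{i,m},
\end{equation}
and $x\mapsto\tilde x$ is a \jz-homomorphism.

\begin{definition}
Let $S=\setm{\tilde x}{x\in B}$. For $n<\omega$, let $S_n$ consist of the
$\tilde x$ for which $x$ is empty outside $T_n$.
\end{definition}

Clopen subsets of $Z$ are compact, and every system $U$ is the directed union
of the $\tilde x$ with $x\ci U$. So $\mathcal D$ is algebraic and $S$ is its
semilattice of compact elements. In particular, $S$ is distributive. Since $Z$
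has $\aleph_2$ clopen subsets and $|T|=\aleph_2$, we have $|S|=\aleph_2$.

The $S_n$ form an increasing sequence of \jz-subsemilattices with union $S$. An
element of $S_n$ is the least system containing its restriction to $T_n$. It
follows that restriction is an isomorphism from $S_n$ onto the semilattice of
compact elements of~$\mathcal D_n$.

We read off two more facts from \eqref{E:rec}.

\begin{lemma}\label{L:compact}
Let $U\in S$, $s\in T$, and $i\in\Lambda^+$. Put $t_m=s\cat\seq{i,m}$.
\begin{enumerate}
\item[(i)] $U_{t_m}=(U_s[i])^*$, for almost all $m<\omega$.
\item[(ii)] If $U_s=\es$, then $U_{t_m}$ is clopen, for all $m<\omega$.
\end{enumerate}
\end{lemma}

\section{The semilattices $S_n$ are representable}\label{S:Sn}

We obtain $\mathcal D_n$ as the congruence lattice of a distributive lattice
with isotone operations. To this end, we regard a coordinate of $Q$ as the
parity of an integer, so that it can be reset by rounding the integer down.
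Each level of $T$ uses up one integer.

\begin{theorem}\label{T:Sn}
For every $n<\omega$, there is a lattice $L_n$ with zero, of cardinality
$\aleph_2$, such that $\Conc L_n\cong S_n$.
\end{theorem}

\begin{proof}
For $s\in T_n$, let $C_s$ be the chain of integers $\set{|s|,\dots,n+1}$; it
has at least two elements. Let
\[
  P_s=C_s^{\omega_2}\times\Lambda^+,
\]
with the product topology, and let $\seq{k,i}\leq\seq{k',i'}$ mean that
$i=i'$ and $k\leq k'$ coordinatewise. We denote by $\pi$ the coordinatewise
reduction modulo $2$, both as a map $C_s^{\omega_2}\to Q$ and as a map
$P_s\to Z$. It is continuous, open, and surjective.

Let $A_s$ be the lattice of clopen upper subsets of $P_s$. Since $P_s$ is a
Priestley space, the congruences of $A_s$ correspond bijectively to the open
subsets $O$ of $P_s$, see \cite[Chapter~11]{DP}. Here $a\equiv b$ if and only
if $a\sd b\ci O$, and $O$ is the union of these sets $a\sd b$.

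Put $A=\bigoplus_{s\in T_n}A_s$. By \eqref{E:sum}, we may identify the
congruences of $A$ with the families $O=\seq{O_s\mid s\in T_n}$ of open sets.
We regard an isotone map $f\colon A_s\to A_t$ as an isotone operation on $A$:
apply $f$ to the component at $s$, place the result at $t$, and make all other
components empty. Then $O$ is compatible with $f$ if and only if
\[
  a\sd b\ci O_s\quad\text{implies that}\quad f(a)\sd f(b)\ci O_t.
\]
We introduce two kinds of operations.

\smallskip
\emph{Operations of the first kind.} Let $s\in T_n$ and $\xi<\omega_2$, and
let $c$, $d\in C_s$ have the same parity. Write $k^c$ for $k$ with the
coordinate $\xi$ changed to $c$. Define an isotone map $f\colon A_s\to A_s$ by
\[
  f(a)=\setm{\seq{k,i}}{k(\xi)>d}\cup
  \setm{\seq{k,i}}{k(\xi)=d\text{ and }\seq{k^c,i}\in a}.
\]
Then $f(a)\sd f(b)$ consists of the $\seq{k,i}$ with $k(\xi)=d$ and
$\seq{k^c,i}\in a\sd b$. So $O$ is compatible with all these operations if and
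only if each $O_s$ is invariant under changing one coordinate of $k$ to a value
of the same parity.

Suppose that this is the case. Let $\seq{k,i}\in O_s$ and $\pi(k')=\pi(k)$.
Since $O_s$ is open, it contains a point $\seq{k'',i}$ such that $k''$ agrees
with $k$ on a finite set and with $k'$ elsewhere. After finitely many changes,
we get $\seq{k',i}\in O_s$. Thus $O$ is compatible with the operations of the
first kind if and only if
\begin{equation}\label{E:OU}
  O_s=\pi^{-1}(U_s),\qquad\text{for all }s\in T_n,
\end{equation}
for a (unique) family $U$ of open subsets of $Z$.

\smallskip
\emph{Operations of the second kind.} Let $t=s\cat\seq{i_0,m}\in T_n$. The
chain $C_t$ is $C_s$ without its least element. So, for
$i=\seq{\eta,\alpha,\eps,\eps'}\in\Lambda$, we can define three maps from
$C_t^{\omega_2}$ to $C_s^{\omega_2}$:
\begin{itemize}
\item $\rho_{i,1}$ subtracts $1$ from $k(\xi)$, for all $\xi\in X_i$ such that
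$k(\xi)$ has parity $\eps$;
\item $\rho_{i,2}$ subtracts $1$ from $k(\eta)$, if $k(\eta)$ has parity
$\eps'$;
\item $\rho_{i,3}$ does both.
\end{itemize}
Let $\rho_{\infty,j}$ be the inclusion map. All these maps are continuous and
isotone, and
\[
  \rho_{i,j}(k)\leq k,\qquad\pi(\rho_{i,j}(k))=r_{i,j}(\pi(k)).
\]
For $a\in A_s$, define
\begin{align*}
  g(a)&=\setm{\seq{k,i}\in P_t}{\rho_{i,j}(k)\in a[i_0],\text{ for some }j},\\
  g_{i,j}(a)&=\rho_{i,j}^{-1}(a[i_0])\times\set{i},
  \qquad\text{for }i\in\Lambda\text{ and }j=1,2,3.
\end{align*}
These are upper subsets of $P_t$, and they depend isotonely on $a$. Clearly,
$g_{i,j}(a)$ is clopen.

We show that $g(a)$ is clopen. Its sections are clopen, and
$g(a)[\infty]=a[i_0]\cap C_t^{\omega_2}$. Since $a[i_0]$ is an upper set and
$\rho_{i,j}(k)\leq k$, we have $g(a)[i]\ci g(a)[\infty]$, for all $i$. The set
$a[i_0]$ depends on a finite set $E$ of coordinates. By \eqref{E:finite}, for
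almost all $i$, one of $\rho_{i,1}$, $\rho_{i,2}$ changes no coordinate in $E$,
and then $g(a)[i]=g(a)[\infty]$. So $g$ and the $g_{i,j}$ are isotone maps from
$A_s$ to $A_t$.

\smallskip
Let $O$ be as in \eqref{E:OU}. We claim that $O$ is compatible with $g$ and all
the $g_{i,j}$ if and only if $(U_s[i_0])^*\ci U_t$.

Assume the containment and let $a\sd b\ci O_s$. If $\seq{k,i}$ lies in
$g(a)\sd g(b)$, or in one of the sets $g_{i,j}(a)\sd g_{i,j}(b)$, then
$\rho_{i,j}(k)\in(a\sd b)[i_0]$, for some $j$. Hence
$r_{i,j}(\pi(k))\in U_s[i_0]$, so $\seq{\pi(k),i}\in U_t$, that is,
$\seq{k,i}\in O_t$.

Conversely, assume compatibility and let $r_{i,j}(\chi)\in U_s[i_0]$. Choose
$k\in C_t^{\omega_2}$ with $\pi(k)=\chi$. The point $\seq{\rho_{i,j}(k),i_0}$
lies in $O_s$, hence in a set $a\sd b\ci O_s$ with $a$, $b\in A_s$. Then
$\seq{k,i}$ lies in $g_{i,j}(a)\sd g_{i,j}(b)$ if $i\in\Lambda$, and in
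$g(a)\sd g(b)$ if $i=\infty$. In both cases, $\seq{k,i}\in O_t$, so
$\seq{\chi,i}\in U_t$. This proves the claim.

Let $F$ be the set of all operations of the two kinds. We have shown that the
congruence lattice of $\seq{A;\vee,\wedge,F}$ is isomorphic to $\mathcal D_n$.
Both $A$ and $F$ have $\aleph_2$ elements. Let $L_n$ be the lattice given by
Theorem~A. It has a zero, because $A$ is an ideal of $L_n$.
\end{proof}

\section{The semilattice $S$ is not representable}\label{S:nonrep}

Throughout this section, we assume that $L$ is a lattice and that
$\psi\colon\Conc L\to S$ is an isomorphism. For $x$, $y\in L$, put
\[
  \delta(x,y)=\psi(\Theta(x\wedge y,x)).
\]
The congruence $\Theta(x\wedge y,x)$ is the least one modulo which $x\leq y$.
So $\delta(x,y)$ is empty for $x\leq y$, the map $\delta$ is isotone in $x$ and
antitone in $y$, and
\begin{align}
  \delta(x,z)&\ci\delta(x,y)\cup\delta(y,z),\label{E:tri}\\
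  \delta(g(x),g(y))&\ci\delta(x,y),\label{E:poly}
\end{align}
for every unary polynomial function $g$ of $L$. Note that \eqref{E:poly} uses
that $g$ is isotone.

A \emph{sheet} is a pair $\sigma=\seq{s,i}\in T\times\Lambda^+$. We write
\[
  \delta_\sigma(x,y)=\delta(x,y)_s[i].
\]
This is an open subset of $Q$, and $\delta_\sigma$ inherits the properties of
$\delta$ just listed.

\begin{definition}
Let $\sigma$ be a sheet and let $\xi<\omega_2$. A
\emph{$\seq{\sigma,\xi}$-chain of length $n$ from $u$ to $v$} is a sequence
$u=x_0\leq x_1\leq\dots\leq x_n=v$ in $L$ such that, for suitable
$\eps_1$, \dots, $\eps_n\in\set{0,1}$,
\[
  \delta_\sigma(x_j,x_{j-1})\ci Q(\xi,\eps_j),\qquad\text{for }1\leq j\leq n.
\]
A positive integer $n$ is \emph{attained}, if there are a sheet $\sigma$ and
elements $u\leq v$ of $L$ with $\delta_\sigma(v,u)\neq\es$ such that, for
$\aleph_2$ many $\xi$, there is a $\seq{\sigma,\xi}$-chain of length $n$ from
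$u$ to $v$.
\end{definition}

\begin{lemma}\label{L:start}
Some positive integer is attained, but $1$ is not.
\end{lemma}

\begin{proof}
Let $w$, $w^{\xi,\eps}\in B$ have the components $Z$ and
$Q(\xi,\eps)\times\Lambda^+$, respectively, at the empty sequence, and empty
components elsewhere. Let $\sigma=\seq{\seq{\,},\infty}$. The system
$\tilde w$ is a finite union of systems $\delta(v,u)$ with $u\leq v$. Choose one
of them with $\delta_\sigma(v,u)\neq\es$.

For every $\xi$, we have $w=w^{\xi,0}\cup w^{\xi,1}$. So $u$ and $v$ are
congruent modulo the join of $\psi^{-1}(\widetilde{w^{\xi,0}})$ and
$\psi^{-1}(\widetilde{w^{\xi,1}})$. Hence there is a finite increasing sequence
from $u$ to $v$, each step of which is collapsed by one of these two
congruences. It is a $\seq{\sigma,\xi}$-chain. For $\aleph_2$ many $\xi$, these
chains have the same length.

A nonempty open subset of $Q$ is contained in only finitely many of the sets
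$Q(\xi,\eps)$. So $1$ is not attained.
\end{proof}

The heart of the proof is the following descent.

\begin{lemma}\label{L:descent}
If $n\geq2$ is attained, then so is $n-1$.
\end{lemma}

\begin{proof}
Let $\sigma=\seq{s,i_0}$ and $u\leq v$ witness that $n$ is attained. Fix a set
$Y\ci\omega_2$ of cardinality $\aleph_2$ and, for each $\xi\in Y$, a chain
$u=x^\xi_0\leq\dots\leq x^\xi_n=v$ with
\[
  \delta_\sigma(x^\xi_j,x^\xi_{j-1})\ci Q(\xi,\eps^\xi_j),
  \qquad\text{for }1\leq j\leq n.
\]
Put $t_m=s\cat\seq{i_0,m}$, for $m<\omega$.

\smallskip
\emph{Step 1. For every $m<\omega$, there is a unary polynomial function $g_m$
of $L$ such that}
\begin{equation}\label{E:gm}
  \delta(g_m(v),g_m(u))_s=\es\quad\text{and}\quad
  \delta_{\seq{t_m,\infty}}(g_m(v),g_m(u))\neq\es.
\end{equation}

Pick $\chi\in\delta_\sigma(v,u)$. By \eqref{E:system} and
Lemma~\ref{L:star}(i), the point $\seq{\chi,\infty}$ lies in the open set
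$\delta(v,u)_{t_m}$. Choose a clopen neighborhood of the point inside this set,
and let $y\in B$ have this component at $t_m$ and empty components elsewhere.
Then $\tilde y\ci\delta(v,u)$, and $\tilde y_s=\es$ by \eqref{E:rec}. Since
$\psi^{-1}(\tilde y)$ is a finite join of principal congruences, there are
$c\leq d$ in $L$ such that
\[
  \delta(d,c)\ci\tilde y\quad\text{and}\quad
  \seq{\chi,\infty}\in\delta(d,c)_{t_m}.
\]
In particular, $c\equiv d\pmod{\Theta(u,v)}$. By Mal'cev's description of
principal congruences, there are elements $c=z_0$, $z_1$, \dots, $z_N=d$ and
unary polynomial functions $f_1$, \dots, $f_N$ with
$\set{z_{l-1},z_l}=\set{f_l(u),f_l(v)}$. After applying
$x\mapsto(x\vee c)\wedge d$, we may assume that all $f_l$ take their values in
$[c,d]$. Then, by \eqref{E:tri} and since $f_l(u)\leq f_l(v)$,
\[
  \delta(d,c)=\bigcup_l\delta(f_l(v),f_l(u)).
\]
So one of the $f_l$ satisfies \eqref{E:gm}.

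\smallskip
\emph{Step 2. Transporting the chains.} For $m<\omega$, $\xi\in Y$, and
$1\leq j\leq n$, put
\[
  V(m,\xi,j)=\delta(g_m(x^\xi_j),g_m(x^\xi_{j-1}))_{t_m}.
\]
The system on the right is contained in $\delta(g_m(v),g_m(u))$, so its
component at $s$ is empty. By Lemma~\ref{L:compact}(ii), $V(m,\xi,j)$ is clopen
in $Z$. Hence, for each $\xi\in Y$, there is a countable set
$\Lambda_\xi\ci\Lambda$ such that
\begin{equation}\label{E:const}
  V(m,\xi,j)[i]=V(m,\xi,j)[\infty],\qquad
  \text{for all }m,\ j,\text{ and all }i\notin\Lambda_\xi.
\end{equation}

Say that $m$ is \emph{good} for $\xi$, if
\[
  \delta(x^\xi_j,x^\xi_{j-1})_{t_m}=\delta_\sigma(x^\xi_j,x^\xi_{j-1})^*,
  \qquad\text{for }1\leq j\leq n.
\]
By Lemma~\ref{L:compact}(i), almost all $m$ are good for $\xi$. For such an
$m$, \eqref{E:poly} and Lemma~\ref{L:star}(i) give
$V(m,\xi,j)[\infty]\ci Q(\xi,\eps^\xi_j)$. Together with \eqref{E:const}, this
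shows:
\begin{itemize}
\item[($\dagger$)] If $m$ is good for $\xi$ and $i\in\Lambda^+-\Lambda_\xi$,
then $g_m(x^\xi_0)$, \dots, $g_m(x^\xi_n)$ is a $\seq{\tau,\xi}$-chain, for the
sheet $\tau=\seq{t_m,i}$.
\end{itemize}

\smallskip
\emph{Step 3. Removing the last step.} Suppose that for $\aleph_2$ many
$\eta\in Y$, there is an $m$, good for $\eta$, with $V(m,\eta,n)[\infty]=\es$.
Then one $m$ serves for $\aleph_2$ many $\eta$. Apply ($\dagger$) with
$i=\infty$ and delete the term $g_m(x^\eta_{n-1})$. By \eqref{E:tri}, we
obtain $\seq{\seq{t_m,\infty},\eta}$-chains of length $n-1$ from $g_m(u)$ to
$g_m(v)$. By \eqref{E:gm}, $n-1$ is attained.

So we may assume, after discarding at most $\aleph_1$ elements of $Y$, that
\begin{equation}\label{E:alive}
  V(m,\eta,n)[\infty]\neq\es,\qquad
  \text{whenever }\eta\in Y\text{ and }m\text{ is good for }\eta.
\end{equation}

\smallskip
\emph{Step 4. Choosing a new sheet.} Passing to a subset of $Y$ of cardinality
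$\aleph_2$, we may assume that there are $\eps$, $\eps'\in\set{0,1}$ and
$\beta<\omega_1$ such that, for all $\xi\in Y$, we have $\eps^\xi_1=\eps$ and
$\eps^\xi_n=\eps'$, and the second coordinate of every element of $\Lambda_\xi$
is less than $\beta$. Fix $H\ci Y$ of cardinality $\aleph_1$.

Let $\xi\in Y$ with $\xi>\sup H$; there are $\aleph_2$ such $\xi$. Since
$\nu_\xi$ is one-to-one and $\Lambda_\xi$ is countable, we can choose
$\eta\in H$ such that $\nu_\xi(\eta)\geq\beta$ and $\eta$ is not the first
coordinate of any element of $\Lambda_\xi$. Then
$i=\seq{\eta,\nu_\xi(\eta),\eps,\eps'}$ satisfies
\begin{equation}\label{E:i}
  \xi\in X_i\quad\text{and}\quad i\notin\Lambda_\xi\cup\Lambda_\eta.
\end{equation}
By Lemma~\ref{L:compact}(i), we can then choose $m$, good for both $\xi$ and
$\eta$, such that
\begin{equation}\label{E:m}
  \delta(x^\xi_1,x^\eta_{n-1})_{t_m}=\delta_\sigma(x^\xi_1,x^\eta_{n-1})^*.
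\end{equation}
There are only $\aleph_1$ possibilities for $\seq{\eta,i,m}$. So the same
$\eta$, $i$, and $m$ are chosen for all $\xi$ in a set $Y'$ of cardinality
$\aleph_2$. We fix them and put
\[
  \tau=\seq{t_m,i},\qquad u'=g_m(x^\eta_{n-1}),\qquad v'=g_m(v).
\]
By \eqref{E:const}, \eqref{E:i}, and \eqref{E:alive},
\[
  \delta_\tau(v',u')=V(m,\eta,n)[i]=V(m,\eta,n)[\infty]\neq\es.
\]

\smallskip
\emph{Step 5. Removing the first step.} Let $\xi\in Y'$. Since
$u\leq x^\eta_{n-1}$ and $x^\xi_1\leq v$,
\[
  \delta_\sigma(x^\xi_1,x^\eta_{n-1})\ci
  \delta_\sigma(x^\xi_1,u)\cap\delta_\sigma(v,x^\eta_{n-1})\ci
  Q(\xi,\eps)\cap Q(\eta,\eps').
\]
By \eqref{E:m}, \eqref{E:i}, and Lemma~\ref{L:star}(iii), it follows that
$\delta_\tau(x^\xi_1,x^\eta_{n-1})=\es$.

Put $y_j=g_m(x^\xi_j)\vee u'$, for $0\leq j\leq n$. By ($\dagger$) and
\eqref{E:poly}, this is a $\seq{\tau,\xi}$-chain from $u'$ to $v'$. The
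polynomial function $x\mapsto g_m(x)\vee u'$ sends $x^\xi_1$ to $y_1$ and
$x^\eta_{n-1}$ to $u'=y_0$. So \eqref{E:poly} gives
$\delta_\tau(y_1,y_0)=\es$. By \eqref{E:tri}, deleting $y_1$ leaves a
$\seq{\tau,\xi}$-chain of length $n-1$ from $u'$ to $v'$. This holds for all
$\xi\in Y'$, so $n-1$ is attained.
\end{proof}

Lemmas \ref{L:start} and \ref{L:descent} contradict each other. So $L$ and
$\psi$ do not exist:

\begin{theorem}\label{T:nonrep}
The semilattice $S$ is not representable.
\end{theorem}

\section{Distributive and weakly distributive homomorphisms onto $S$}
\label{S:BC}

\begin{proof}[Proof of Theorem~\textup{B}]
Let $K=\bigoplus_{n<\omega}L_n$, with the lattices $L_n$ of
Theorem~\ref{T:Sn}. By \eqref{E:sum}, we may identify $\Conc K$ with
$R=\bigoplus_{n<\omega}S_n$. Define a surjective \jz-homomorphism
$\varphi\colon R\to S$ by
\[
  \varphi(\seq{U^0,U^1,\dots})=U^0\cup U^1\cup\cdots.
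\]
In view of Theorem~\ref{T:nonrep}, we only have to show that $\varphi$ is
distributive.

For $U\in S$, let $\lambda_n(U)$ be the least system containing the restriction
of $U$ to $T_n$. If $U=\tilde x$, then, by \eqref{E:rec},
$\lambda_n(U)=\tilde y$, where $y$ agrees with $x$ on $T_n$ and is empty
elsewhere. So $\lambda_n$ is a \jz-homomorphism from $S$ to $S_n$. It is the
identity on $S_n$, and $\lambda_n(U)\ci U$, for all $U\in S$.

For $N<\omega$, define $c_N\colon R\to R$ by
\[
  c_N(\seq{U^0,U^1,\dots})=
  \seq{\lambda_0(V),\dots,\lambda_N(V),U^{N+1},U^{N+2},\dots},
\]
where $V=U^0\cup\dots\cup U^N$. This map preserves joins. It is extensive,
because $U^n=\lambda_n(U^n)\ci\lambda_n(V)$, for $n\leq N$. Since $V\in S_N$,
we have $\lambda_0(V)\cup\dots\cup\lambda_N(V)=V$, so $c_N$ is idempotent.
Thus $c_N$ is a closure operator.

Two elements of $R$ have the same image under $c_N$ if and only if their
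components of index at most $N$ have the same union and all their other
components agree. So the kernels of the $c_N$ form an increasing sequence whose
union is the kernel of $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{C}]\hfill

(i). This follows from Theorem~\ref{T:Sn}.

(ii). The homomorphism $x\mapsto\tilde x$ maps $B$ onto $S$. Let
$\tilde x\ci U\cup V$, where $U$, $V\in S$. Each $x_s$ is a compact
zero-dimensional space covered by the open sets $U_s$ and $V_s$. So
$x=y\cup z$, for some $y$, $z\in B$ with $y\ci U$ and $z\ci V$. Then
$\tilde y\ci U$ and $\tilde z\ci V$.

(iii). Let $t=s\cat\seq{i_0,m}$. For a clopen subset $a$ of $Z$, define
\begin{align*}
  f(a)&=\setm{\seq{\chi,i}\in Z}
  {r_{i,j}(\chi)\in a[i_0],\text{ for an odd number of }j\in\set{1,2,3}},\\
  f_{i,j}(a)&=r_{i,j}^{-1}(a[i_0])\times\set{i},
  \qquad\text{for }i\in\Lambda\text{ and }j=1,2,3.
\end{align*}
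The sets $f_{i,j}(a)$ and the sections of $f(a)$ are clopen, and
$f(a)[\infty]=a[i_0]$. Let $a[i_0]$ depend on the finite set $E$ of
coordinates. If $\eta_i\notin E$, then $r_{i,2}(\chi)$ agrees with $\chi$ on
$E$ and $r_{i,3}(\chi)$ agrees with $r_{i,1}(\chi)$ on $E$, so
$f(a)[i]=a[i_0]$. By symmetry, the same holds if $X_i\cap E=\es$. By
\eqref{E:finite}, $f(a)$ is clopen.

As in Section~\ref{S:Sn}, we regard $f$ and the $f_{i,j}$ as operations on $B$
that read the component at $s$ and write the component at $t$. They are
endomorphisms of the group $\seq{B;\sd}$. Let $F$ be the set of all these
operations, for all choices of $t$. The congruences of
$\seq{B;\vee,\wedge,F}$ then correspond to the ideals of $B$ closed under $F$.

The ideals of $B$ are the sets $\setm{x\in B}{x\ci U}$, for the families
$U=\seq{U_s\mid s\in T}$ of open subsets of $Z$. Both $f(a)$ and $f_{i,j}(a)$
are contained in $(a[i_0])^*$, and together these sets cover $(a[i_0])^*$. So
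the ideal is closed under $F$ if and only if $U$ is a system. Hence the
congruence lattice of $\seq{B;\vee,\wedge,F}$ is isomorphic to $\mathcal D$.

(iv). Consider $\seq{B;\sd}$ as a module over the ring of endomorphisms
generated by the identity, by $F$, and by the maps $x\mapsto x\cap y$, for
$y\in B$. Its submodules are the ideals of $B$ closed under $F$. So the
submodule lattice is isomorphic to $\mathcal D$.
\end{proof}

\section{Discussion}

Theorem~A contains Schmidt's Lemma. Let $\varphi$ be a distributive
homomorphism from a generalized Boolean lattice onto a semilattice. After
factoring out the ideal $\varphi^{-1}\set{0}$, we may assume that the
associated closure operators fix $0$. These operators are isotone. The
congruences compatible with them correspond to the ideals closed under them,
and those are exactly the inverse images of ideals under $\varphi$. So
Schmidt's Lemma does extend to arbitrary lattices, if it is read as a statement
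on operations acting on the lattice. By Theorem~B, it does not extend as a
statement on closure operators acting on the compact congruences.

Several ingredients of the proofs have earlier sources. The box closure and the
Isomorphism Theorem used in Lemma~\ref{L:con} are from \cite{Box}. Gluing a box
product to a principal filter is a technique of G.~Gr\"atzer and F.~Wehrung
\cite{Indep}, and Boolean triple lattices are glued for a similar purpose in
\cite{Wand1,Wand2}. The idea of encoding an operator by a closure condition on
one coordinate goes back to \cite{Schm68}. Shortening alternating chains one
step at a time is the plan of the erosion method of \cite{CLP}. The counting in
Step~4 of Lemma~\ref{L:descent} is a relative of the free set theorem of
C.~Kuratowski \cite{Kura}. A topologically defined nonrepresentable semilattice
was given earlier by M.~Plo\v{s}\v{c}ica \cite{Plos}.

The obstruction of Section~\ref{S:nonrep} differs from that of
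\cite{CLP,Ruzi} in Step~1 of Lemma~\ref{L:descent}. There we use that an
inequality between two principal congruences is witnessed by isotone maps. This
information is lost under a weakly distributive homomorphism. By
Theorem~C(ii), no property that is preserved by surjective weakly distributive
homomorphisms can characterize representability. Preservation of this kind is
the typical feature of the uniform refinement properties surveyed in
\cite{Survey}.

By F.~Wehrung \cite{Forcing}, a \jz-direct limit of a sequence of distributive
lattices with zero is representable. Theorem~C(i) shows that ``distributive
lattices'' cannot be replaced here by ``representable semilattices''.

Finally, P.~R\r{u}\v{z}i\v{c}ka, J.~T\r{u}ma, and F.~Wehrung \cite{RTW} found
congruence lattices of lattices that are not congruence lattices of
congruence-permutable algebras, and hence not submodule lattices.
Theorem~C(iv) gives the opposite separation. So the class of distributive
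submodule lattices and the class of congruence lattices of lattices are
incomparable.

\section{Open problems}

The kernel of the homomorphism in Theorem~B is the union of infinitely many
kernels of closure operators. We do not know whether a single one can destroy
representability.

\begin{problem}
Let $K$ be a lattice and let $c$ be a closure operator on $\Conc K$. Is the
range of $c$ representable? More generally, is every retract of a representable
semilattice representable?
\end{problem}

The homomorphism in Theorem~C(ii) splits joins only up to inequality.

\begin{problem}
Let $\varphi$ be a \jz-homomorphism from a generalized Boolean lattice onto a
semilattice $R$. Assume that $\varphi(x)=a\vee b$ implies that $x=y\vee z$, for
some $y$ and $z$ with $\varphi(y)=a$ and $\varphi(z)=b$. Is $R$ representable?
\end{problem}

\end{document}
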